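# Phase locking, reentrant pinning and chaos of discrete soliton ratchets at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kink transport in the damped discrete double sine-Gordon chain under a harmonic force has been known from simulations. We solve the problem for weak coupling and slow driving, keeping inertia and using no collective-coordinate ansatz. We prove that the kink locks to the drive, and we obtain its displacement per period by counting the poles of a sequence of Riccati equations. Every positive integer displacement occurs. At small asymmetry, pinned and transporting windows alternate arbitrarily many times as the coupling grows. At the depinning threshold we prove that every prescribed sequence of hops and rests is realized, provided the damping lies below an explicit value. For small asymmetry this value is optimal.

## I. Introduction

A damped system can rectify a force of zero mean when the symmetries relating opposite velocities are broken [2,3]. For topological solitons this was found first in continuous media [4,5] and later in lattices [6].

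Cuevas, Sánchez-Rey and Salerno [1] simulated the discrete soliton ratchet (DSR) with an asymmetric double sine-Gordon potential and a harmonic force. They observed phase-locked and chaotic transport. They also found pinned states inside the transport region at intermediate coupling, and left their mechanism open. They expected transport to stop at weak coupling, where the internal mode of the kink disappears.

Later work on DSR has relied on simulations and approximations. Floquet analysis was applied to depinning in [7]. A collective-coordinate theory for the symmetric potential with biharmonic forcing was given in [8]. That paper observed states in which the kink advances several sites and then returns, and it identified the asymmetric potential as an open problem. Proofs exist for directed current [9] and chaos [10,11] in a single pendulum, and for synchronization in strongly damped chains [12,13]. We know of no proof of locked transport, reentrant pinning or chaotic transport for the chain of [1].

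This paper proves all three when the coupling and the frequency are small and comparable. Theorem 1 gives the exact velocity of the attracting kink, and reentrant pinning follows from it. Theorem 2 establishes chaotic transport.

Several ideas come from earlier work.

- Reducing a discrete front to one active site follows Carpio and Bonilla [14].
- Gandhi, Knobloch and Beaume counted phase slips of one overdamped oscillator with the Weber equation [15]. They also described front motion as a difference of forward and backward events [16].
- The order used for comparison is that of Baesens and MacKay [12].
- Chaos from delayed departure from an unstable branch appears in [17,18], and stretching of paths is a standard horseshoe argument [19].

Section II introduces the model and the estimates for one site. Section III treats phase locking and reentrant pinning, Section IV treats chaos, and Section V states the conclusions and limitations.

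## II. Model equation

With $u_n$ equal to $2\pi$ times the displacement used in [1], the chain is

$$\ddot u_n+\alpha\dot u_n+f(u_n)=\kappa\Delta u_n+\varepsilon\cos\omega t,\qquad f(u)=\sin u+\lambda\cos2u, \tag{1}$$

where $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$. We write $T=2\pi/\omega$ and $\varphi=\omega t$. Throughout, $\alpha$ is fixed and

$$|\lambda|<\tfrac14,\qquad \alpha^2\ge3(1+2|\lambda|). \tag{2}$$

The force $f$ increases on $[-\pi/2,\pi/2]$ from $-f_-$ to $f_+$, where $f_\pm=1\mp\lambda$. It satisfies $f(\pi-u)=f(u)$.

We take $n\in\mathbb Z$ and a kink that decreases with $n$, the mirror image of the one in [1]. The proofs also apply to a ring, $u_{n+P}=u_n-2\pi$, if $P$ exceeds the number of forward hops per period by at least three.

We let $\omega\to0$ with $\kappa=O(\omega)$ and $\varepsilon=f_++O(\omega)$. The letters $c,C$ denote positive constants independent of $\omega$, and $\|z\|=\sup_n(|z_n|+|\dot z_n|)$. Statements for small $\omega$ are proved along arbitrary sequences, passing to subsequences when needed. They are therefore uniform in the initial data.

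Each site is a pendulum with an extra force $h=\kappa\Delta u_n$. This force is $O(\omega)$ while neighbors differ by at most $4\pi$. In terms of $x=u-\pi/2$,

$$\ddot x+\alpha\dot x=g(x)+r,\qquad r=\varepsilon\cos\omega t+h-f_+, \tag{3}$$

$$g(x)=2\sin^2(x/2)\,[1-4\lambda\cos^2(x/2)]\ge0 .$$

We use $x$ and $q=x+2\dot x/\alpha$ as coordinates.

### A. Trapping cells

**Lemma 1.** Let $\bar x$ be a supersolution of (3). If the secant slope $\tilde k$ of $f$ between $u$ and $\bar u=\bar x+\pi/2$ is at most $\alpha^2/4$, then the pair of inequalities $x\le\bar x$, $q\le\bar q$ persists. The reversed statement holds for subsolutions. The slope condition holds for all $u$ when $\bar u$ is close enough to $\pm\pi/2$ modulo $2\pi$.

*Proof.* The differences $z=x-\bar x$ and $y=q-\bar q$ obey

$$\dot z=\frac\alpha2(y-z),\qquad \dot y\le-\frac\alpha2y+\Big(\frac\alpha2-\frac{2\tilde k}{\alpha}\Big)z. \tag{4}$$

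The off-diagonal coefficients are nonnegative, so the negative quadrant is invariant. Since $1-\cos x\le0.73|x|$, secants from $\pm\pi/2$ have slope at most $0.73(1+2|\lambda|)<\alpha^2/4$. Continuity gives the last claim. ∎

Define three cells:

$$Q=\{x,q\in[-\pi,0]\},\qquad Q'=\{x,q\in[\pi,2\pi]\},\qquad J=\{x,q\in[-\pi,2\pi]\}.$$

While $-f_-<\varepsilon\cos\omega t+h<f_+$, constant barriers show that the flow maps each cell into its interior.

Let $K_j$ be the set of states with sites $n<j$ in $Q'$ and sites $n\ge j$ in $Q$. These are kinks with *front* at site $j$. A forward hop takes $K_j$ to $K_{j+1}$.

We also need a lower bound on the velocity. For small fixed $c_0>0$, the quantity $\xi=\dot x-c_0g(x)$ satisfies

$$\dot\xi=-(\alpha+c_0g')\xi+(1-\alpha c_0-c_0^2g')g+r,$$

where the first bracket is at least $\alpha/2$ and the second is nonnegative. Hence, if $r\ge-r_0$, then after a time $O(\log 1/r_0)$

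$$\dot x\ge c_0g(x)-Cr_0 . \tag{5}$$

### B. Passage through the maximum of the force

Introduce the scales

$$E=\alpha\omega\sqrt{\frac{1-\lambda}{1-4\lambda}},\qquad Y=\sqrt{\frac{2E}{1-4\lambda}},\qquad \Theta=\frac1\omega\sqrt{\frac{2E}{1-\lambda}},$$

and the scaled time and parameters

$$\tau=\frac t\Theta,\qquad a=\frac{\varepsilon-f_+}{E},\qquad b=\frac{2\pi\kappa}{E}. \tag{6}$$

We also write $a,b$ for their limits. On bounded $\tau$-intervals, $r=E\,[a-\tau^2+h/E+o(1)]$. We fix $L_0$ such that $r<0$ whenever $|\tau|\ge L_0$ and $|t|\le T/2$.

The limit equation is

$$w'=w^2-\tau^2+a+\eta(\tau). \tag{7}$$

Writing $w=-\psi'/\psi$ gives $\psi''+(a+\eta-\tau^2)\psi=0$. This continues $w$ through its poles, from $+\infty$ to $-\infty$.

**Lemma 2.** Suppose that $h/E$ is bounded and converges weakly to $\eta$, and that $x/Y$ and $q/Y$ are bounded at $\tau_0$. Let $w$ solve (7) with $w(\tau_0)=\lim(x+q)/2Y$, and let $m(\tau)$ count its poles. For $\tau>\tau_0$, locally uniformly away from the poles,

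$$(x-2\pi m)/Y\to w,\qquad (q-2\pi m)/Y\to w .$$

Near the $m$th pole, $x$ stays within $o(1)$ of $[2\pi(m-1),2\pi m]$.

*Proof.* Fix a large $M$. While $|x|,|q|\le2MY$, Eq. (3) gives

$$\frac d{dt}(q-x)=-\alpha(q-x)+O(\omega),\qquad \alpha\frac d{dt}\frac{x+q}2=g(x)+r .$$

Thus $q-x=O(\omega)$ after an exponentially decaying transient. The function $(x+q)/2Y$ satisfies (7), with $h/E$ in place of $\eta$, up to an error whose $\tau$-integral tends to zero. Gronwall's inequality gives convergence while $w$ is bounded.

Suppose now that $x$ reaches $MY$. By (5), it reaches $2\pi-MY$ within a $\tau$-time $C/M$, and $q\ge x-O(\omega)$. Here $C$ is independent of $M$.

For large $M$, the function $2\pi+Y\bar w$, with $\bar w'=2\bar w^2$ and initial value $-M$, is a supersolution during this time. Lemma 1 gives $q\le2\pi-cMY$ on arrival. The first part of the proof then restarts with a value in $[-M-1,-cM]$.

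The passage produces an error $O(1/M)$ in $\arctan w$. Letting $M\to\infty$ proves the lemma. ∎

By (5), the initial condition of Lemma 2 holds, with $w(\tau_0)\le0$, for any pendulum that lies in $Q$ during $[\tau_0-1,\tau_0]$.

### C. Adiabatic stages

Freeze the force at $f_+\cos\varphi$. The equilibria in $J$ are the sinks $s(\varphi)\in(-\pi/2,\pi/2)$ and $s+2\pi$, and the saddle $\pi-s$. Put $k(\varphi)=f'(s)$, so that $f'=-k$ at the saddle. The decay rate at the sinks and the growth rate at the saddle are

$$\rho=\frac\alpha2-\operatorname{Re}\sqrt{\frac{\alpha^2}4-k},\qquad \sigma=\sqrt{\frac{\alpha^2}4+k}-\frac\alpha2 . \tag{8}$$

**Lemma 3.** Consider phases for which the frozen force stays a fixed distance inside $(-f_-,f_+)$. For each $\gamma>0$ there is $t_\gamma$ such that the following hold for small $\omega$.

(a) A pendulum that has been in $Q$ or $Q'$ for a time $t_\gamma$ is within $\gamma$ of the sink. After a further time $O(\log1/\omega)$ it is within $O(\omega)$.

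(b) A pendulum in $J\setminus(Q\cup Q')$ throughout $[t-t_\gamma,t+t_\gamma]$ is within $\gamma$ of the saddle at time $t$.

*Proof.* Otherwise compactness gives a nonconstant complete frozen orbit in a compact set containing only one equilibrium. This is impossible, because the energy strictly decreases. The $O(\omega)$ bound holds because the sink is exponentially stable and moves at speed $O(\omega)$. ∎

Let $z$ be the difference of two solutions of (1). Suppose that corresponding sites follow the same sinks, apart from finitely many phase intervals of arbitrarily small total length. Then

$$\|z(t_2)\|\le\|z(t_1)\|\exp\Big[\frac1\omega\Big(-\int_{\omega t_1}^{\omega t_2}\rho\,d\varphi+o(1)\Big)\Big]. \tag{9}$$

Where one site of both solutions follows the saddle instead, $-\rho$ is replaced by $\sigma$.

To prove this, cut time into pieces of length $M$. On each piece the frozen propagator has norm at most $C(1+M)e^{-\rho M}$, or $C(1+M)e^{\sigma M}$ in the saddle case. The true propagator differs from it by $o(1)$. Use Gronwall's inequality on the exceptional intervals, and let $M\to\infty$ after $\omega\to0$.

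## III. Phase-locked DSR and reentrant pinning

Near the maximum of the force, the front site feels an extra force $2\pi\kappa$. When it hops, this force passes to its neighbor. The relay continues until the drive has decreased too much.

### A. Counting the hops

Let $w_d$ be the solution of

$$w'=w^2-\tau^2+d \tag{10}$$

that is nonpositive and free of poles near $-\infty$. It is unique, because the corresponding $\psi$ is bounded there. Explicitly, $\psi$ is the parabolic cylinder function $D_{(d-1)/2}(-\sqrt2\,\tau)$. By Sturm comparison, $w_d$ increases strictly with $d$ up to its first pole. Note that $w_1(\tau)=\tau$.

For $a<1$ and $b>0$, define the *relay* as follows.

1. Set $w^{(1)}=w_{a+b}$, and let $\tau_1$ be its first pole.
2. If $\tau_j<\infty$, let $w^{(j+1)}$ solve (10) with $d=a+b$ and $w^{(j+1)}(\tau_j)=w_a(\tau_j)$. Let $\tau_{j+1}$ be its first pole after $\tau_j$.

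Let $N(a,b)$ be the number of finite $\tau_j$.

We say that a solution of (10) *returns* if, before any pole, it becomes negative at a positive time with $\tau^2>d$. It then stays negative.

**Lemma 4.** There are thresholds

$$0=b_0<b_1(a)=1-a<b_2(a)<\cdots\to\infty$$

such that, for $b_j(a)<b<b_{j+1}(a)$, we have $N(a,b)=j$ and $w^{(j+1)}$ returns. For $j\ge1$, each $b_j$ is continuous and strictly decreasing in $a$.

*Proof.* Having a pole and returning are both open conditions. Call a solution *critical* if it does neither. A critical solution is nonnegative at large $\tau$. Any solution strictly above it, with the same or a larger $d$, therefore has a pole, since the difference obeys $y'\ge y^2$.

The solution $w_1$ is critical. Hence $w_d$ has a pole for $d>1$ and returns for $d<1$.

The function $w_a$ is a strict subsolution for $d=a+b$, so starting earlier on its graph gives a higher solution. By induction, increasing $a$ or $b$ raises $w^{(j)}$ and makes $\tau_j$ earlier. The set of $b$ with $\tau_j<\infty$ is thus an open half-line $(b_j,\infty)$.

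This half-line is nonempty. For $d\ge3$ we have $\tau_1\le0$, and on $[0,1]$ each hop takes a time at most $\pi/\sqrt{d-1}$.

A solution started on $w_a$ at a large time returns. Since $\tau_j\to\infty$ as $b\downarrow b_j$, we get $b_{j+1}>b_j$. Poles cannot accumulate at a finite time, so $N$ is finite and $b_j\to\infty$.

By openness and the first paragraph, $w^{(j)}$ is critical exactly at $b=b_j(a)$. Increasing $a$ then creates a pole, so $b_j$ strictly decreases. Openness of the two other outcomes gives continuity. ∎

### B. The kink velocity

**Theorem 1.** Assume (2) and $\lambda\ge0$. Let $\omega\to0$ in such a way that $\lambda$ tends to a limit below $1/4$ and

$$\frac{\varepsilon-f_+}E\to a<1,\qquad \frac{\varepsilon-f_-}E\to a'\in[-\infty,a],\qquad \frac{2\pi\kappa}E\to b>0 .$$

Suppose that $b$ is not a threshold for $a$ or $a'$, and set $N(-\infty,b)=0$.

For small $\omega$, every solution lying in $K_1$ at $t=-T/4$ makes $N(a,b)$ forward hops and $N(a',b)$ backward hops in each period. All these solutions converge exponentially to one phase-locked kink, for which

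$$u_{n+l}(t+T)=u_n(t),\qquad \langle v\rangle=\frac{l\,\omega}{2\pi},\qquad l=N(a,b)-N(a',b). \tag{11}$$

*Proof.* The solution stays in $K_1$ until $\tau=-L_0$. Pass to a subsequence along which every $h_n/E$ converges weakly on bounded intervals. Lemma 2 gives limits $W_n(\tau)$, which are nonpositive and free of poles for $\tau\le-L_0$.

Let $M_n(\tau)$ count the poles of $W_n$, plus one if $n\le0$. Then $u_n\to\pi/2+2\pi M_n$ almost everywhere, and so

$$W_n'=W_n^2-\tau^2+a+b\,\Delta M_n . \tag{12}$$

We claim that this solution is the relay. Suppose it is so up to some time, with front $j$. Then $W_j=w^{(j)}$, and $W_n=w_a$ for $n>j$. For $n<j$ we have $W_n\le w_a$, because $\Delta M_n\le0$ ever since the last pole of $W_n$, or at all times if $n\le0$. The forces are uniformly bounded, so no site other than $j$ can have a pole during a further fixed short time. The agreement therefore continues.

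The same argument applies after an $\omega$-dependent translation of the lattice. If the translation diverges, the limit is $W_n\equiv w_a$. This gives uniformity in $n$.

The argument also justifies the bound on $h$. Switch $h$ off at the first time that two neighbors differ by $4\pi$. Up to that time, the limit keeps all sites within $o(1)$ of $[\pi/2,5\pi/2]$. So that time is not reached in the window.

Choose $L\ge L_0$ beyond the last pole, with $w_a(L)<0$ and $w^{(N+1)}(L)<0$, where $N=N(a,b)$. At $\tau=L$ the state lies in $K_{1+N}$. It remains there until the force approaches its minimum.

If $a'=-\infty$, the cells stay invariant through the minimum. Otherwise $\lambda=O(\omega)$, and we apply the symmetry

$$u_n\mapsto2\pi-u_{2j-1-n},\qquad t\mapsto t+T/2,\qquad \lambda\mapsto-\lambda .$$

It preserves $K_j$ and turns the minimum into a maximum with parameters $(a',b)$. There are thus $N(a',b)$ backward hops.

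The period map, followed by a shift of $l$ sites, therefore maps the complete metric space $K_1$ into itself. Any two solutions follow the same sinks away from the extrema of the force. By (9), this map has Lipschitz constant at most $\exp[-\omega^{-1}(\int_0^{2\pi}\rho\,d\varphi-o(1))]<1$. Its unique fixed point is the locked kink. ∎

For fixed $\lambda>0$ we have $a'=-\infty$, and every positive integer $l$ occurs as $b$ increases. Transport begins at $a+b=1$, that is, at

$$\varepsilon_c=1-\lambda-2\pi\kappa+\alpha\omega\sqrt{\frac{1-\lambda}{1-4\lambda}}+o(\omega). \tag{13}$$

In the range (2), transport thus persists to arbitrarily weak coupling. It also persists at dampings for which every linear mode is overdamped, so it needs no resonance with an internal vibration.

### C. Reentrant pinning

**Corollary.** Fix $\alpha>\sqrt3$, $a<1$ and an integer $M\ge1$. Take $\mu>0$ sufficiently small, and then $\omega$ sufficiently small. Set

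$$\lambda=\mu\alpha\omega,\qquad \varepsilon=1+a\alpha\omega .$$

As $\kappa$ alone increases, it passes through $2M+1$ disjoint intervals on which the velocity of the attracting kink is

$$0,\ \frac\omega{2\pi},\ 0,\ \frac\omega{2\pi},\ \dots,\ \frac\omega{2\pi},\ 0 .$$

*Proof.* The forward and backward parameters in Theorem 1 are $a+\mu$ and $a-\mu$. For small $\mu$, Lemma 4 gives

$$b_j(a+\mu)<b_j(a-\mu)<b_{j+1}(a+\mu),\qquad j=1,\dots,M .$$

Between the first two thresholds the hop counts are $j$ and $j-1$. Between the last two they are both $j$. Below $b_1(a+\mu)$ they are both zero. Choose a compact subinterval of each range. ∎

In this regime, the pinned windows inside the transport region come from exact cancellation of forward and backward hops. The motion in these windows is periodic and attracting.

## IV. Chaotic DSR

Define

$$k_*=\max\{f'(u):\ |u|\le\pi/2,\ f(u)\ge-f_+/5\}.$$

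**Theorem 2.** Fix $0<\lambda<1/4$, $b>0$ and a damping with

$$3(1+2\lambda)\le\alpha^2<4k_* . \tag{14}$$

Set $\kappa=bE/2\pi$. For every sufficiently small $\omega$ there are a time $t_0$ and a nonempty open interval of amplitudes $\varepsilon$, on which $a=1-b+o(1)$, with the following property.

For every sequence $e_1,e_2,\ldots\in\{0,1\}$, some solution of (1) lies in $K_{1+e_1+\cdots+e_m}$ at time $t_0+mT$, for all $m\ge0$.

In particular, all $2^m$ itineraries of length $m$ occur, and so does every mean velocity in $[0,\omega/2\pi]$.

The range (14) is never empty. At the stable zero of $f$ we have $f'^2\ge(1-\lambda^2)(1+8\lambda^2)>\frac9{16}(1+2\lambda)^2$.

The mechanism is as follows. At threshold, the front site can follow the saddle for much of a period before it falls into a well. If it falls back while the well is underdamped, it overshoots. The exponentially small remainder of this overshoot decides the next hop.

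### A. Capture times and choice of the amplitude

Choose $L_2\ge L_0$ with $w_{1-b/2}(L_2)<0$. The solution of (10) with $w(-L)=0$ tends to $w_d$ as $L\to\infty$, and $w_1$ has no pole. We can therefore choose $L_1\ge L_0+1$ and $0<\delta_0<b/2$ with this property. If $|a+b-1|\le\delta_0$, a solution of (10) that is nonpositive at $\tau=1-L_1$

- has no pole up to $L_2$ when $d\le a+b$;
- is negative at $L_2$ when $d\le a$.

Put $t_0=-L_1\Theta$, and take a state in $K_j$ at time $t_0$. The argument for (12) shows that at $\tau=L_2$ site $j$ lies in $J$ and all other sites lie in their original cells. Because $\lambda>0$ is fixed, this remains true until $t_0+T$.

The solution is *captured* at the first time in $[L_2\Theta,t_0+T]$ at which site $j$ lies in $Q\cup Q'$. Capture is *backward* for $Q$ and *forward* for $Q'$. The state at $t_0+T$ then lies in $K_j$ or $K_{j+1}$, respectively.

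The cells are closed and are mapped into their interiors. Hence each type of capture is a closed condition, and the capture time is continuous. Capture before $t_0+T$ is also an open condition. Connectedness gives the following fact.

**(P)** Consider a path of initial states or amplitudes whose endpoints are captured in opposite directions. Starting from either endpoint, the capture time takes all values from its initial value to $t_0+T$, on a subpath along which the direction of capture does not change.

Let $\varphi_c<2\pi$ be the last phase at which $k=\alpha^2/4$. With $\nu=\sin u$, we have $f''=8\lambda\nu^2-\nu-4\lambda$, which has exactly one zero in $-1\le\nu\le1$. So (14) implies that

$$\varphi_c>\pi,\qquad \cos\varphi_c>-\tfrac15,\qquad k'(\varphi_c)<0,$$

and that $f$ is strictly concave on $[s(\varphi_c),\pi-s(\varphi_c)]$. Define the total growth and decay

$$G(\varphi)=\int_0^\varphi\sigma\,d\varphi',\qquad D(\varphi)=\int_\varphi^{2\pi}\rho\,d\varphi' .$$

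**Lemma 5.** $G(\varphi_c)>D(\varphi_c)$.

*Proof.* With $\nu=\sin s$, factoring $f_+-f(s)$ and $f_-+f(s)$ gives

$$\frac{k^2}{\sin^2\varphi}=f_+\Big(f_++\frac{2\lambda}{1+\cos\varphi}\Big)\frac{(1-4\lambda\nu)^2}{(1-2\lambda\nu)^2-4\lambda^2}.$$

The last fraction decreases with $\nu$, because $1-2\lambda\nu>8\lambda^2$. Hence $k/\sin\varphi$ increases on $(0,\pi)$.

Put $\vartheta=2\pi-\varphi_c$ and $X=4k/\alpha^2$. Then $X\le\min(1,\sin\varphi/\sin\vartheta)$ on $(0,\vartheta)$, and $X\ge\sin\varphi$ on $(\vartheta,\pi)$. From (8),

$$\rho-\sigma\le\tfrac\alpha2(2-\sqrt2)X^2\quad(X\le1),\qquad \sigma\ge\tfrac\alpha2(\sqrt2-1)\min(X,1).$$

Therefore

$$G(\varphi_c)-D(\varphi_c)=2\int_\vartheta^\pi\sigma-\int_0^\vartheta(\rho-\sigma)\ge\frac\alpha2(2-\sqrt2)\Big[\sqrt2(1+\cos\vartheta)-\frac{\vartheta-\sin\vartheta\cos\vartheta}{2\sin^2\vartheta}\Big].$$

The first term in the bracket exceeds $1.13$. The second increases with $\vartheta$ and is below $1.03$ at $\cos\vartheta=-1/5$. ∎

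We can now choose phases $\varphi_1<\varphi_2<\varphi_3<\varphi_c$, with $\varphi_3>\pi$, such that

$$D(\varphi_c)<G(\varphi_1)<G(\varphi_2)<D(\varphi_3). \tag{15}$$

A capture is *early* if its phase is at most $\varphi_3$.

Let $U$ be a reference solution started from a fixed state in $K_1$ at $t=-T/2$. By the proof of Theorem 1, it is captured at a bounded $\tau$ when $a+b-1$ has a small nonzero limit. The capture is backward if that limit is negative and forward if it is positive.

By (P), there is an open interval of $\varepsilon$ on which $U$ is captured forward at a phase in $(\varphi_1,\varphi_2)$. On this interval $a+b\to1$. We take $\varepsilon$ in it from now on.

### B. Dependence of one hop on the previous capture

**Lemma 6.** For small $\omega$, the following hold for every solution lying in some $K_j$ at $t_0$.

(i) An early capture, in either direction, is followed in the next period by an early forward capture.

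(ii) A forward capture at $t_0+T$ is followed by an early backward capture.

(iii) There is a time $T+t_*$, with phase $\varphi_c+o(1)$, such that a backward capture at this time is followed by an early backward capture.

In the proofs we shift time by $T$ and relabel the sites so that the new front is site 1. We write $z=u-U$.

*Proof of (i).* Both solutions lie in $K_1$ from phase $\varphi_3-2\pi$ until $t_0$. By (9) and Lemma 3, up to the capture of $U$,

$$\|z\|\le\exp\{[G(\varphi_2)-D(\varphi_3)+o(1)]/\omega\}\qquad(t\ge0).$$

By (15) this bound is exponentially small. It keeps $u_1$ near the saddle together with $U_1$, which justifies using (9). Thus $u$ is captured forward within a bounded time of $U$.

*Proof of (ii).* Site 0 first enters $Q'$ at $\tau=-L_1$. Hence $x_0\le MY$ on $[-L_1-2,-L_1-1]$ for some large fixed $M$, since otherwise (5) would bring it into $Q'$ sooner.

The limiting force $\eta$ on site 1 is therefore nonpositive on that interval, and it is at most $b$ at all times. Since $a+b\to1$, the limit $W_1$ lies strictly below the critical solution $w=\tau$. It must return, for otherwise $W_1\ge0$ at large $\tau$ and $y=\tau-W_1$ would satisfy both $y'\ge\tau y$ and $0<y\le\tau$. The site is thus captured backward at a bounded $\tau$.

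*Proof of (iii).* Set

$$t_c=(\varphi_c-2\pi)/\omega,\qquad t_A=\omega^{-1/3},\qquad t_\delta=\delta/\omega,$$

where $\delta$ is small and fixed, with $G(\delta)<D(\varphi_c)$. Write $\Lambda=-\rho$ for $\varphi\le0$ and $\Lambda=\sigma$ for $\varphi\ge0$.

*Step 1: the reference solution.* Let $\tilde U_n$ be $U_n$, reduced by $2\pi$ for $n\le0$. For $|\varphi|\le2\delta$, all $\tilde U_n$ lie within $C\delta$ of $\pi/2$. Indeed, (5) with $r_0=C\delta^2$ prevents a larger deviation downward. A larger deviation upward would produce a hop, and none occurs in this interval.

Since $\delta$ is arbitrary in this bound, Lemma 3 shows that $f'(U_1)$ converges uniformly to $k$ before the maximum and to $-k$ after it, on the phases considered below.

For $n\ne1$ and $-2\delta\le\varphi\le\delta$, the difference $d=U_1-\tilde U_n$ obeys

$$\ddot d+\alpha\dot d+\tilde kd=h_1-h_n\ge\kappa,\qquad |\tilde k|\le C\delta .$$

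On $[-2\delta,-\delta]$ the slope $\tilde k$ is bounded below by a positive constant, so the initial data are forgotten exponentially. Variation of constants in (4) then makes $d$ and $d+2\dot d/\alpha$ positive at $\varphi=-\delta$. They stay positive by Lemma 1. Concavity gives $f'(U_1)\le f'(U_n)$ for $|\varphi|\le\delta$.

For $\varphi\le-\delta$, Lemma 3 gives $f'(U_n)=k+O(\omega)$. Thus the coefficients $m_n=\alpha^2/4-f'(U_n)-2\kappa$ satisfy

$$c\,\omega(t-t_c)\le m_n\le m_1+C\omega\qquad\text{on }[t_c+t_A,\,t_\delta]. \tag{16}$$

*Step 2: the adjoint solution.* Let $\ell_n=e^{\alpha(t-t_\delta)/2}y_n$. With primes denoting derivatives in backward time, define $y$ by

$$y_n''=m_ny_n+\kappa(y_{n-1}+y_{n+1}),\qquad y_n(t_\delta)=\delta_{n1},\qquad y_n'(t_\delta)=\big(\tfrac\alpha2+\sigma(\delta)\big)\delta_{n1}.$$

Then $\ell$ solves the adjoint of the linearization of (1) about $U$. Put

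$$I=\sum_n[\ell_n(\dot z_n+\alpha z_n)-\dot\ell_nz_n],\qquad R_n=f(U_n+z_n)-f(U_n)-f'(U_n)z_n .$$

Differentiation gives

$$\dot I=-\sum_n\ell_nR_n,\qquad I(t_\delta)=\dot z_1+(\alpha+\sigma(\delta))z_1 . \tag{17}$$

So $I(t_\delta)$ is the unstable coordinate of $z_1$ at the saddle.

On the interval in (16), all $y_n$ and $y_n'$ are nonnegative. Compare with the scalar solutions of

$$\underline y''=m_1\underline y,\qquad \bar y''=(m_1+C\omega)\bar y,$$

with the same terminal data as $y_1$. This gives $\underline y\le y_1\le\sum y_n\le\bar y$, and the same inequalities for the derivatives.

The logarithmic derivatives $\underline p\le\bar p$ satisfy Riccati equations of the form $p'=m-p^2$. The function $\chi=\sqrt{c\,\omega(t-t_c)}$ decreases in backward time, so for small $c$ it is a lower barrier for $\underline p$. Consequently

$$(\bar p-\underline p)'\le C\omega-2\chi(\bar p-\underline p),\qquad \bar p-\underline p\le C\omega/\chi .$$

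Since $\int\omega\chi^{-1}dt=O(1)$, both $\bar y/\underline y$ and $\bar p/\underline p$ are bounded. At $t_c+t_A$ we therefore have

$$\sum_n(y_n+t_Ay_n')\le CA,\qquad A:=y_1+t_Ay_1' . \tag{18}$$

The Riccati equation also shows that $\underline p$ is bounded and tends to $\alpha/2+\Lambda$ away from $t_c$. Hence

$$\sum_n\ell_n(t)=\exp\Big[\frac1\omega\Big(\int_{\omega t}^\delta\Lambda\,d\varphi+o(1)\Big)\Big]. \tag{19}$$

*Step 3: change of sign.* Put $\zeta=(t_c-t)/t_A$. On bounded $\zeta$-intervals,

$$t_A^2m_n\to-|k'(\varphi_c)|\,\zeta,\qquad \kappa t_A^2\to0 .$$

By (18) and Gronwall's inequality, $\sum|y_n|\le CA$ on such intervals. Along a subsequence, $y_1/A$ converges to a nonzero solution of the Airy equation $y_{\zeta\zeta}=-|k'(\varphi_c)|\zeta y$.

This solution oscillates for $\zeta>0$. Choose $t_*=t_c-O(t_A)$ at a point where it is negative, and set $B=Ae^{\alpha(t_*-t_\delta)/2}$. Then

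$$B=\exp\{[G(\delta)-D(\varphi_c)+o(1)]/\omega\}, \tag{20}$$

and

$$\sum_n|\ell_n|\le CBe^{\alpha(t-t_*)/2}\quad(t_*-t_A\le t\le t_\delta),$$

$$\ell_1\le-cBe^{\alpha(t-t_*)/2}\quad(|t-t_*|\le ct_A). \tag{21}$$

*Step 4: the remainder of the overshoot.* Let $u$ be captured backward at $t_*$. Integrate (17) from $t_*-t_A$, where $I=o(B)$, to $t_\delta$. We use $|R_n|\le Cz_n^2$, fix a large $M$, and split the integral into four parts.

- Times before $t_*-M$ contribute at most $CBe^{-\alpha M/2}$ in absolute value, because $z$ is bounded.

- For a small fixed $\delta_1$, the decay rate of the sink is close to $\alpha/2$ on $[t_*,t_*+\delta_1/\omega]$. There $\|z\|\le Ce^{-\alpha(t-t_*)/3}$. The part of this interval after $t_*+M$ contributes at most $CBe^{-\alpha M/6}$.

- At later times, (9), (19) and (20) bound the integrand by $B\exp[\omega^{-1}(\int_{\omega t_c}^{\omega t}\Lambda\,d\varphi+o(1))]$. The integral in this exponent is bounded above by a negative constant, since $G(\delta)<D(\varphi_c)$. The contribution is $o(B)$.

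- On $|t-t_*|\le M$, the sites $n\ne1$ have $z_n=o(1)$ and contribute $o(B)$. Site 1 converges to the frozen orbit that falls from the saddle into $Q$. This orbit stays below $\pi-s$ because its energy decreases. It stays above $s$ by Lemma 1, since concavity bounds the secant slope by $f'(s)=\alpha^2/4$. Strict concavity gives $R_1<0$ along it. By (21), site 1 contributes at most $-cB$ to $I(t_\delta)$, with $c$ independent of $M$.

Taking $M$ large and then $\omega$ small gives

$$I(t_\delta)\le-cB . \tag{22}$$

*Step 5: departure from the saddle.* Consider phases after $\delta/2$, for as long as $u_1$ and $U_1$ stay within a small distance $\gamma$ of the saddle. Split $z$ into the unstable coordinate $\xi=\dot z_1+(\alpha+\sigma)z_1$ and the stable part $z^s$, which includes all other sites. In a norm adapted to the frozen system,

$$|\dot\xi-\sigma\xi|\le C\gamma(|\xi|+\|z^s\|),\qquad \frac d{dt}\|z^s\|\le-c\|z^s\|+C\gamma|\xi| .$$

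The cone $|\xi|\ge\|z^s\|$ is forward invariant, and $\|z^s\|$ decreases outside it.

By (9) and (20), $\|z(t_\delta/2)\|=o(B)$. In view of (22), $z$ must lie in the cone at $t_\delta$, with $\xi<0$. From then on $|\xi|$ grows at a rate at least $\sigma-C\gamma$.

Since $G(\varphi_1)>D(\varphi_c)$, site 1 leaves the neighborhood of the saddle at a phase strictly before $\varphi_1$, when $\gamma$ is small. The reference site $U_1$ is still within $o(1)$ of the saddle at that time. Site 1 has spent a diverging time near the saddle, so it leaves along the frozen unstable manifold, on the branch $\xi<0$. This branch enters $Q$ in a bounded time. The capture is early and backward. ∎

### C. Construction of the itineraries

*Proof of Theorem 2.* A *crossing path* in $K_j$ is a continuous path of states in $K_j$, at time $t_0$, whose endpoints are captured early in opposite directions.

Such a path exists in $K_1$. For one endpoint take $U(t_0)$. For the other, modify it by placing site 1 at rest at $x=-2L_1Y$. The limit $W_1$ then starts below $w=\tau$ and returns, as in Lemma 6(ii). The segment joining these states lies in the convex set $K_1$.

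Now take any crossing path in $K_j$ and apply (P) from each end.

From the backward end, we obtain a subpath of backward captures that runs from an early capture to a capture at $T+t_*$. By Lemma 6(i) and (iii), its image after one period is a crossing path in $K_j$.

From the forward end, we obtain a subpath of forward captures that runs from an early capture to a capture at $t_0+T$. By Lemma 6(i) and (ii), its image is a crossing path in $K_{j+1}$.

In period $m$, choose the first subpath if $e_m=0$ and the second if $e_m=1$. This defines nested compact intervals on the initial path. Any point of their intersection has the prescribed itinerary. ∎

### D. The damping threshold

For $\lambda\le1/16$ the upper bound in (14) cannot be improved on a ring.

At the maximum of $f'$ we have $f=\frac34\sin u$ and $|\sin u|\le4\lambda$. Thus $f\ge-3\lambda\ge-f_+/5$ there, and $k_*=\max f'$.

Suppose instead that $\alpha^2>4\max f'$. For small $\kappa$ we then have $\alpha^2\ge4(\max f'+2\kappa)$. The calculation (4), applied to the whole chain, has nonnegative off-diagonal coefficients. The flow therefore preserves the order of $u_n$ and $u_n+2\dot u_n/\alpha$, as shown in [12].

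On a ring, any solution lies initially between two translates of any other by multiples of $2\pi$, and it stays between them. Their hop counts differ by a bounded amount, so different mean velocities cannot coexist.

Hence, for $0<\lambda\le1/16$ and weak coupling, the chaotic transport of Theorem 2 ends exactly at

$$\alpha_*=2\sqrt{\max f'} .$$

## V. Conclusions

For weak coupling and slow driving, we have proved that the harmonically driven double sine-Gordon chain has an attracting phase-locked kink. Its displacement per period is the difference (11) of two pole counts. This gives the depinning threshold (13), all positive integer steps, and arbitrarily many reentrant pinned windows. The windows result from cancellation of forward and backward hops.

At the depinning threshold, inertia allows one hop to depend non-monotonically on the previous capture time. Every sequence of hops and rests then occurs. For small asymmetry we have found the exact damping above which this is impossible.

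The results require $\lambda<1/4$, the damping bound (2), and small $\kappa$ and $\omega$. They do not cover the values $\alpha=0.1$, $\kappa=1$, $\lambda=0.46$ simulated in [1]. The chaos proved here is of horseshoe type and lies in a thin interval of amplitudes. We have not shown that these orbits form an attractor, or that they arise through a period-doubling cascade.
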